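\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sets}{\mathcal S}
\newcommand{\Trees}{\mathcal T}
\newcommand{\Certs}{\mathcal C}

\begin{document}
\title{On Covering the Slack Matrix of the Spanning Tree Polytope:\\ A Short Proof of the Khoshkhah--Theis Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Khoshkhah and Theis (2017) showed that the support of the slack matrix of the Spanning Tree polytope on $n$ nodes has a nondeterministic communication protocol of cost $\log_2(n^2\log n)+O(1)$. Their proof minimizes a potential over triples of nodes, and then runs an exchange argument through several cases.

  This note obtains the same bound without the potential, the exchange argument, or the cases. We label the nodes with bit strings, fix any node which separates Alice's set in Bob's tree, and describe it relative to the element of her set with which it shares the longest prefix.
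\end{abstract}

\section{Introduction}\label{sec:intro}
Let $n\ge3$, and let $\Trees$ be the set of trees on $[n]:=\{1,\dots,n\}$. The Spanning Tree polytope $P_n$ is the convex hull of the characteristic vectors of their edge sets. By a theorem of Edmonds~\cite{Edmonds}, it is the solution set of
\begin{subequations}
  \begin{align}
    \sum_{e\in\binom{[n]}{2}} x_e &= n-1, \\
    \sum_{e\in\binom{S}{2}} x_e &\le |S|-1
      &&\text{for all } S\in\Sets:=\{S\subsetneq[n] \mid |S|\ge2\}, \label{eq:set}\\
    x_e &\ge 0 &&\text{for all } e\in\tbinom{[n]}{2}. \label{eq:nng}
  \end{align}
\end{subequations}
With additional variables, $O(n^3)$ inequalities suffice (Wong~\cite{Wong}, Martin~\cite{Martin}). The least possible number is the \emph{extension complexity} of~$P_n$.

For a facet $F$ and a vertex $z$ of~$P_n$, put $f_{P_n}(F,z):=1$ if $z\notin F$, and $f_{P_n}(F,z):=0$ otherwise. This function is the support of the slack matrix. Yannakakis~\cite{Yannakakis} showed that its nondeterministic communication complexity bounds the binary logarithm of the extension complexity from below.

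The inequalities that matter are those in~\eqref{eq:set}. The forest $T[S]$ which a tree $T$ induces on $S$ has $|S|-1$ edges exactly when it is connected, so they give rise to the function
\[
  f_n\colon\Sets\times\Trees\to\{0,1\},\qquad
  f_n(S,T):=\begin{cases}
    1 & \text{if $T[S]$ is disconnected,}\\
    0 & \text{if $T[S]$ is connected.}
  \end{cases}
\]

Limits on combinatorial lower bounds for $P_n$ were proved by Weltge~\cite{Weltge}, for fractional rectangle coverings, and by Khoshkhah and Theis~\cite{KTfool}, for fooling sets. The latter authors then showed that $2\log_2n+\log_2\log_2n+O(1)$ bits of nondeterministic communication suffice for~$f_{P_n}$ \cite[Theorem~1]{KT}. We give a short proof of their theorem, with an explicit constant.

\begin{theorem}[Khoshkhah and Theis]\label{thm:main}
  For every $n\ge3$, the function $f_{P_n}$ has nondeterministic communication complexity at most $2\log_2 n+\log_2\log_2 n+1$.
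\end{theorem}

The statement in~\cite{KT} omits the words ``at most'', but it is introduced and proved there as an upper bound, and its tightness is left open. The matching lower bound is a separate, recent result of Pelleriti and Pokutta~\cite{PP}, which we neither use nor reprove. They refer to~\cite{KT} for the upper bound, and we know of no other proof of it.

\paragraph{Organization of the note.}
Section~\ref{sec:basics} recalls the model and deals with the nonnegativity inequalities. The protocol is given in Section~\ref{sec:prot} and verified in Section~\ref{sec:proof}. Section~\ref{sec:concl} compares the argument with the original one.

\section{Nondeterministic Protocols and the Trivial Bound}\label{sec:basics}
Let $f\colon X\times Y\to\{0,1\}$. Alice holds an element of~$X$ and Bob an element of~$Y$. A Prover, who sees both inputs, announces a \emph{certificate} from a fixed set~$\Certs$. Each player then accepts or rejects, knowing only the certificate and his or her own input. The protocol \emph{computes}~$f$ if
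\begin{itemize}
\item[(i)] on every input where $f$ is $1$, some certificate makes both players accept; and
\item[(ii)] on every input where $f$ is $0$, no certificate does.
\end{itemize}
Its \emph{cost} is $\log_2|\Certs|$, and the least cost of such a protocol is the \emph{nondeterministic communication complexity} of~$f$. In combinatorial terms, each certificate is accepted on a rectangle in $X\times Y$, and the union of these rectangles is~$f^{-1}(1)$.

\subsubsection*{The $O(n^3)$ Protocol}
As in~\cite{KT}, call $(x,t,y)$ a \emph{witness} for $(S,T)$ if $x,y\in S$, $t\notin S$, and $t$ lies on the $x$--$y$ path in~$T$. Paths in a tree are unique, so two nodes of $S$ are connected in $T[S]$ exactly when their path in $T$ stays inside~$S$. Therefore
\begin{equation}\label{eq:witness}
  f_n(S,T)=1 \quad\Longleftrightarrow\quad (S,T)\text{ has a witness.}
\end{equation}
Announcing a witness gives the standard protocol with $O(n^3)$ certificates.

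\subsubsection*{Nonnegativity Inequalities}
A protocol for $f_n$ yields one for $f_{P_n}$ with $\binom n2$ additional certificates. Represent each facet by one inequality from \eqref{eq:set} or~\eqref{eq:nng} which defines it, and add a certificate for each edge~$e$. On this certificate, Alice accepts exactly when her inequality is $x_e\ge0$, and Bob accepts exactly when $e$ is an edge of his tree. If Alice holds a nonnegativity inequality, she rejects all the old certificates.

\section{A Prefix Protocol}\label{sec:prot}
Let $\ell:=\lceil\log_2 n\rceil$, and label the nodes, once and for all, with distinct strings in $\{0,1\}^\ell$. For distinct nodes $u$ and~$r$, let $d(u,r)\in[\ell]$ be the first position in which their labels differ. Put
\[
  B(u,k):=\bigl\{r\in[n]\setminus\{u\} \bigm| d(u,r)=k\bigr\}.
\]
In place of a witness $(u,t,v)$, the Prover will announce $u$, $v$, and $k=d(u,t)$. All that the players learn about $t$ is that it belongs to $B(u,k)$. Thus the set of certificates is
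\[
  \Certs:=\bigl\{(u,v,k)\in[n]\times[n]\times[\ell] \bigm| u\ne v\bigr\},
\]
and on the certificate $(u,v,k)$ the players act as follows.

\begin{center}
  \renewcommand{\arraystretch}{1.4}
  \begin{tabular}{|ll|}
    \hline
    \textbf{Alice}, holding $S$: & \textsc{Accept} if and only if $u,v\in S$ and $B(u,k)\cap S=\emptyset$.\\
    \hline
    \textbf{Bob}, holding $T$: & \textsc{Accept} if and only if the $u$--$v$ path in $T$ meets $B(u,k)$.\\
    \hline
  \end{tabular}
\end{center}

The form of these two tests is taken from~\cite{KT}. What differs is the family of sets being tested and the way the Prover picks his certificate. Naming a position in which two strings differ is the textbook certificate for non-equality (see~\cite{KN}).

\section{Proof of Correctness}\label{sec:proof}
Fix $S\in\Sets$ and $T\in\Trees$. We begin with condition~(ii).

\begin{lemma}\label{lem:sound}
  If both players accept a certificate $(u,v,k)$, then $f_n(S,T)=1$.
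\end{lemma}
\begin{proof}
  By Bob's test, some $t\in B(u,k)$ lies on the $u$--$v$ path. By Alice's test, $u,v\in S$ and $t\notin S$. So $(u,t,v)$ is a witness.
\end{proof}

For condition~(i), the point is that once $t$ separates~$S$, \emph{every} element of $S$ is separated by $t$ from some other element. The Prover may therefore choose $u$ to suit Alice, and afterwards choose $v$ to suit Bob.

\begin{lemma}\label{lem:complete}
  If $f_n(S,T)=1$, then some certificate makes both players accept.
\end{lemma}
\begin{proof}
  By~\eqref{eq:witness}, there is a witness $(x,t,y)$. Choose $u\in S$ so that $k:=d(u,t)$ is as large as possible. The nodes $x$ and $y$ lie in different components of $T-t$, so at least one of them, call it~$v$, lies outside the component of~$u$. The Prover announces $(u,v,k)$.

  Bob accepts, since $t$ lies both on the $u$--$v$ path and in $B(u,k)$.

  For Alice, we have $u,v\in S$. Let $r\in B(u,k)$. The labels of $r$ and $t$ both agree with that of $u$ before position~$k$, and both differ from it in position~$k$. Being binary, they agree with each other in the first $k$ positions. So $r=t$ or $d(r,t)>k$. As $t\notin S$ and $k$ is maximal, $r\notin S$. Hence Alice accepts too.
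\end{proof}

By Lemmas \ref{lem:sound} and~\ref{lem:complete}, the protocol computes~$f_n$. Including the certificates for the nonnegativity inequalities, we have a protocol for $f_{P_n}$ with
\[
  n(n-1)\ell+\binom n2 \;\le\; n^2\Bigl(\log_2 n+\frac32\Bigr) \;\le\; 2n^2\log_2 n
\]
certificates, where the last step uses $n\ge3$. Taking logarithms gives Theorem~\ref{thm:main}.\qed

\section{Conclusions}\label{sec:concl}
The idea of sending the two ends of a witness, and only coarse information about its middle node, is due to Khoshkhah and Theis. Their Prover minimizes $|t-u|+|t-v|$ over all witnesses. Along with $u$ and~$v$, he sends the rounded logarithm of the distance from $t$ to the nearer end, one bit naming that end, and one bit saying on which side of it $t$ lies. That Alice accepts is shown by contradiction. Their Triangle Lemma lets an offending node replace one end of the witness, and the potential is shown to drop, with cases according to the two bits and to which end is replaced.

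Our choice of $v$ rests on the same elementary fact as the Triangle Lemma. The freedom to start from any $u\in S$ also appears in the protocol of Faenza, Fiorini, Grappe, and Tiwary~\cite{FFGT} for the $O(n^3)$ formulation. The simplification comes from two changes. First, the nodes are chosen in the order $t,u,v$, with $u$ depending only on $S$ and~$t$. The tree then plays no part in the analysis of Alice's test, and neither a potential on witnesses nor an exchange argument is needed. Second, closeness is measured by common prefixes rather than along the number line, which removes the rounding and the distinction between left and right. As a by-product, our protocol for $f_n$ has at most half of the $4\binom n2(\lfloor\log_2n\rfloor+1)$ certificates of the original.

\begin{thebibliography}{10}
\bibitem{Edmonds}
J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

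\bibitem{FFGT}
Y.~Faenza, S.~Fiorini, R.~Grappe, and H.~R. Tiwary. Extended formulations, non-negative factorizations and randomized communication protocols. arXiv:1105.4127, 2011.

\bibitem{KTfool}
K.~Khoshkhah and D.~O. Theis. Fooling sets and the Spanning Tree polytope. arXiv:1701.00350, 2017.

\bibitem{KT}
K.~Khoshkhah and D.~O. Theis. On the combinatorial lower bound for the extension complexity of the Spanning Tree polytope. arXiv:1702.01424, 2017.

\bibitem{KN}
E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem{Martin}
R.~K. Martin. Using separation algorithms to generate mixed integer model reformulations. \emph{Oper. Res. Lett.}, 10:119--128, 1991.

\bibitem{PP}
N.~Pelleriti and S.~Pokutta. A superquadratic lower bound on the extension complexity of the spanning tree polytope. arXiv:2612.14834, version of December~9, 2026. Another version is titled \emph{A near-cubic lower bound on the extension complexity of the spanning tree polytope}.

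\bibitem{Weltge}
S.~Weltge. \emph{Sizes of Linear Descriptions in Combinatorial Optimization}. PhD thesis, Otto-von-Guericke-Universit\"at Magdeburg, 2015.

\bibitem{Wong}
R.~T. Wong. Integer programming formulations of the traveling salesman problem. In \emph{Proc. IEEE International Conference on Circuits and Computers}, pages 149--152, 1980.

\bibitem{Yannakakis}
M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.}, 43:441--466, 1991.
\end{thebibliography}
\end{document}
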